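# Global action-angle duality for van Diejen systems with five real couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Marshall found an action-angle duality between two three-parameter limits of van Diejen's system. We extend it, in global form, to five real couplings. Off an explicit analytic subset, the phase space $\mathbb C^n$ splits into sectors labelled by numbers of bound and scattering particles. Each sector is symplectomorphic to an explicit dual phase space. The Fehér–Marshall duality is a special case with one sector. Another special case gives global action-angle variables for the five-coupling trigonometric van Diejen system.

## 1. Known results and what is new

Fehér and Marshall [FM1] derived a Hamiltonian with three couplings $(u,v,\mu)$. They showed, on an open subset of phase space, that it is the action-angle dual of the model of [FG]. The strongest later results that I know are these.

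* In [FM2] they made this duality global for $|u|\ne|v|$, with both phase spaces equal to $\mathbb C^n$. They also showed that their Hamiltonian is a limit of van Diejen's five-coupling Hamiltonian [vD].
* Pusztai [P] proved global self-duality for a different real form, with two couplings.
* Chalykh and Ryan [CR] treated five generic *complex* couplings. They identified a completed complex phase space with a character variety and integrated the dynamics, using Sahi's duality [Sa]. This holomorphic result does not determine the ranges of the real action variables, or the real phase spaces between which the duality is a bijection.

We prove a real, global duality with all five couplings, for every $n$. It includes the four-coupling degeneration, and it contains the dual pair of [FM1, FM2] as a special case. A new feature is that the dual phase space can have several components. We find all of them and show that each one occurs.

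The method is Ruijsenaars' direct one [R], not Hamiltonian reduction. Our matrices deform those of [FM1], and their algebraic relations are a version of those in [CR]. Section 4 has a holomorphic counterpart in [CR], but we prove what we need directly. The sectors are classical analogues of the pieces of Stokman's partly discrete orthogonality measure for Koornwinder polynomials [St].

## 2. The theorem

Fix real parameters with
$$0<t<1,\qquad 0<c<\min(a,a^{-1}),\qquad b\le d\le0,\qquad bd\le1. \tag{1}$$
Put $\kappa=abcd\in[0,1)$, $\gamma=\sqrt\kappa$, $s=(1-t)^2/t$, and
$$W(z,z')=\frac{(z-tz')(tz-z')}{t(z-z')^2}.$$
The indices $j,k,l$ run over $1,\dots,n$, the indices $\alpha,\beta$ over $\pm1,\dots,\pm n$, and $\varepsilon$ over $\pm1$. "Analytic" means real-analytic.

### The first system

On $\mathbb C^n\ni\zeta$, with the convention $\zeta_0=1$, define
$$\Lambda_j=c^{-1}t^{j-n}e^{|\zeta_j|^2+\dots+|\zeta_n|^2},\quad \Lambda_{-j}=\Lambda_j^{-1},\quad y_j=\Lambda_j+\Lambda_{-j},\quad \theta_j=\arg\zeta_j-\arg\zeta_{j-1}.$$
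The symplectic form is
$$\omega=\sum_j \mathrm d\arg\zeta_j\wedge \mathrm d|\zeta_j|^2=\sum_j\mathrm d\theta_j\wedge \mathrm d\log\Lambda_j .$$
The Hamiltonian is $H=V-2\sum_jM_j^{1/2}\cos\theta_j$, where
$$M_j=\frac{\prod_{\chi=a,b,c,d}(1+\chi^2-\chi y_j)}{(y_j^2-4)^2}\prod_{\beta\ne\pm j}W(\Lambda_j,\Lambda_\beta),$$
$$V=\frac1{2s}\sum_\varepsilon\prod_{\chi=a,b,c,d}(1-\varepsilon\chi)\Big[\prod_j\Big(1+\frac s{2-\varepsilon y_j}\Big)-1\Big].$$

This is van Diejen's Hamiltonian. With $\Lambda_j=e^{2\lambda_j}$, $t=e^{-2\mu}$ and $(a,b,c,d)=(e^{2v},-e^{-2v'},e^{-2u},-e^{-2u'})$, one has
$$\frac{M_j}\kappa=\prod_{g=u,v}\Big(1-\frac{\sinh^2g}{\sinh^2\lambda_j}\Big)\prod_{g=u',v'}\Big(1+\frac{\sinh^2g}{\cosh^2\lambda_j}\Big)\prod_{k\ne j,\ \pm}\Big(1-\frac{\sinh^2\mu}{\sinh^2(\lambda_j\pm\lambda_k)}\Big).$$
At $b=d=0$, the function $n-2H$ is exactly the Hamiltonian $\Phi_1^{\rm red}$ of [FM1, Theorem 3.3].

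Up to a nonzero factor and a shift of the angles by $\pi$, the function $H(\Lambda,\theta)$ is invariant under $a\leftrightarrow c$, under $b\leftrightarrow d$, and under inversion of any two of $a,b,c,d$. So (1) is only a normalization. It covers all $\mu>0$ and all real $u,v,u',v'$ with $|u|\ne|v|$. The case $|u|=|v|$ is excluded here, as it is in [FM2].

### The dual system

A *type* is a triple $\mathbf n=(n_+,n_-,n_0)$ of nonnegative integers with sum $n$. Put $\rho_+=ac$ and $\rho_-=bc$. Let $P_{\mathbf n}=P^+\times P^-\times P^0$, where
$$P^\pm=\{\xi^\pm\in\mathbb C^{n_\pm}:\ |\rho_\pm|\,t^{n_\pm-1}e^{-\|\xi^\pm\|^2}>\gamma\},$$
$$P^0=\{(q,p)\in\mathbb R^{2n_0}:\ 0<q_1<\dots<q_{n_0}<\pi\}.$$
A factor of dimension zero is a point, and $P^0$ is declared empty if $\gamma=0<n_0$. Thus $P_{\mathbf n}$ is open and convex, possibly empty. Its symplectic form is
$$\hat\omega=\sum_{\pm,k}\mathrm d\arg\xi_k^\pm\wedge \mathrm d|\xi_k^\pm|^2+\sum_k\mathrm dq_k\wedge \mathrm dp_k .$$

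The dual positions $z_1,\dots,z_n$ come in three groups. The two groups of *bound* particles have positions and angles
$$z_k^\pm=\rho_\pm t^{k-1}e^{-|\xi_1^\pm|^2-\dots-|\xi^\pm_k|^2},\qquad \varphi_k^\pm=\arg\xi_k^\pm-\arg\xi_{k+1}^\pm\qquad(\xi^\pm_{n_\pm+1}=1).$$
The *scattering* particles have positions $\gamma e^{\mathrm iq_k}$. Put $z_{-k}=\kappa/z_k$ and $x_k=z_k+z_{-k}$. The dual Hamiltonian is
$$\hat H=\hat V+2\sum_{\rm bound}\hat M_k^{1/2}\cos\varphi_k+2\sum_{\rm scattering}\hat M_k^{1/2}\cosh p_k ,$$
where
$$\hat M_k=\frac{R(x_k)}{(x_k^2-4\kappa)^2}\prod_{\beta\ne\pm k}W(z_k,z_\beta),\qquad \hat V=\frac{f(\gamma)+f(-\gamma)}{2sc\gamma^2},$$
$$R(x)=(x-ab-cd)(x-ad-bc)(x-ac-bd)(x-1-\kappa),$$
$$f(\eta)=(1-\eta)\big(\eta^2-c(a+b+c+d)\eta+c^2(ab+ad+bd)\big)\Big[\prod_k\Big(1+\frac{s\eta}{2\eta-x_k}\Big)-1\Big].$$
Since $f(0)=0$, the potential $\hat V$ extends to $\gamma=0$. Hence $\hat H$ is jointly continuous in the point and the parameters.

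At $b=d=0$ one gets $\hat V=(a+c)\sum_k z_k^{-1}$. With $z_k=e^{2\hat p_k}$ and the angles shifted by $\pi$, the function $\hat H/2$ is then the Hamiltonian $F_1^{\rm red}$ of [FM1].

**Theorem.** *Assume (1).*

**(A)** *There is an analytic Hermitian $2n\times2n$ matrix $K$ on $\mathbb C^n$, with eigenvalues $x_1,x_1,\dots,x_n,x_n$, such that $H=\sum_kx_k$. The functions $\operatorname{tr}K^r$ Poisson commute and have complete flows.*

**(B)** *Let $S_{\mathbf n}\subset\mathbb C^n$ be the open set where $n_+$ of the $x_k$ exceed $2\gamma$, $n_-$ of them are below $-2\gamma$, and $n_0$ lie in $(-2\gamma,2\gamma)$. For every type there is an analytic symplectomorphism*
$$\Psi:(S_{\mathbf n},\omega)\longrightarrow(P_{\mathbf n},\hat\omega)$$
*onto $P_{\mathbf n}$. In particular, $S_{\mathbf n}$ is nonempty exactly when $P_{\mathbf n}$ is. Under $\Psi$ the eigenvalues $x_k$ become $z_k+z_{-k}$, and*
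$$H\circ\Psi^{-1}=\sum_k(z_k+z_{-k}),\qquad \hat H\circ\Psi=\sum_j(\Lambda_j+\Lambda_j^{-1}).$$

**(C)** *The complement $\mathcal Z=\{\det(K^2-4\kappa)=0\}$ of the sectors is a proper analytic subset. It is empty if $b=d=0$, and also if $\max(ac,|bc|)<\gamma$. In each of these two cases one sector fills $\mathbb C^n$.*

So the positions of each system are the action variables of the other. The case $b=d=0$ recovers the duality of [FM1, FM2]. To my knowledge the theorem is new in the remaining cases. Section 7 gives two consequences.

## 3. Matrices on $\mathbb C^n$

Put $\nu=dt^{1-n}$, $Q(z)=(z-c)(1-dz)$, and
$$m_\alpha=t^{1-n}(1-t)\frac{Q(\Lambda_\alpha)}{\Lambda_\alpha-\Lambda_\alpha^{-1}}\prod_{\beta\ne\pm\alpha}\frac{\Lambda_\alpha-t\Lambda_\beta}{\Lambda_\alpha-\Lambda_\beta}. \tag{2}$$
On $\mathbb C^n$ we have $\Lambda_{j+1}=te^{-|\zeta_j|^2}\Lambda_j$ and $\Lambda_{-n}=ce^{-|\zeta_n|^2}$. Inspecting the factors of (2) shows that $m_j/|\zeta_{j-1}|^2$ and $m_{-j}/|\zeta_j|^2$ extend to positive analytic functions. Define $w\in\mathbb C^{2n}$ by
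$$w_j=\zeta_{j-1}\big(m_j/|\zeta_{j-1}|^2\big)^{1/2},\qquad w_{-j}=\zeta_j\big(m_{-j}/|\zeta_j|^2\big)^{1/2}.$$
Let $\Omega=\operatorname{diag}(\Lambda_\alpha)$, and let $F_\alpha$ be the coordinate projections. Define Hermitian matrices $A$ and $B$ by
$$A_{\alpha\alpha}=\frac{(a+b)\Lambda_\alpha-1-ab}{\Lambda_\alpha^2-1},\qquad A_{j,-j}=A_{-j,j}=-\Big[\frac{(ay_j-1-a^2)(1+b^2-by_j)}{y_j^2-4}\Big]^{1/2}, \tag{3}$$
with all other entries of $A$ zero, and
$$B_{\alpha\beta}=D(\Lambda_\alpha)\delta_{\alpha\beta}-\frac{w_\alpha\bar w_\beta}{\Lambda_\alpha\Lambda_\beta-t},\qquad D(z)=\frac{(c+td)z-t(1+cd)}{z^2-t}. \tag{4}$$

These matrices are jointly analytic in $\zeta$ and the parameters. For $A$ this holds because the radicand in (3) is positive. In (4) a denominator can vanish in only two ways.

* If $\{\alpha,\beta\}=\{j+1,-j\}$, numerator and denominator are both $|\zeta_j|^2$ times a nonvanishing analytic function.
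* If $\alpha=\beta$ and $\Lambda_\alpha=\sqrt t$, the product in (2) equals $t^{n-1}$. Then $m_\alpha=(c+td)\sqrt t-t(1+cd)$, so the two simple poles in (4) cancel.

Write $\tilde A=1+ab-A$, $\tilde B=1+cd-B$ and $w'=w^\dagger$.

**Lemma 1.** *The following relations hold:*
$$A\tilde A=ab,\qquad B\tilde B=cd, \tag{R1}$$
$$\Omega A\Omega+\tilde A=(a+b)\Omega, \tag{R2}$$
$$\Omega B\Omega+t\tilde B=(c+td)\Omega-ww', \tag{R3}$$
$$\Omega Bw=\nu w. \tag{R4}$$

*Proof.* By continuity we may take $\zeta$ generic and $d\ne0$. Relations (R2) and (R3) restate (3) and (4). Each $2\times2$ block of $A$ has trace $1+ab$ and determinant $ab$, so $A\tilde A=ab$.

Set
$$g(z)=t^{-n}\prod_\alpha\frac{z-t\Lambda_\alpha}{z-\Lambda_\alpha},\qquad \psi(z)=\frac{tQ(z)g(z)}{z^2-t}.$$
Then $g(\pm\sqrt t)=1$, $\psi(\infty)=-\nu$, and $\psi$ has residue $m_\alpha$ at $\Lambda_\alpha$. Partial fractions give
$$\sum_\alpha\frac{m_\alpha}{z-\Lambda_\alpha}=\psi(z)+\nu-t\,\frac{(1+cd)z-c-td}{z^2-t}. \tag{5}$$
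At $z=t/\Lambda_\alpha$ the function $\psi$ vanishes, and (5) becomes
$$D(\Lambda_\alpha)-\sum_\beta\frac{m_\beta}{\Lambda_\alpha\Lambda_\beta-t}=\frac\nu{\Lambda_\alpha}. \tag{6}$$
This is (R4).

By (R4) and its adjoint, $\Omega B\,ww^\dagger=ww^\dagger B\Omega$. Substituting for $ww^\dagger$ from (R3) gives $[\Omega,B\tilde B]=0$, so $B\tilde B$ is diagonal. It commutes with $B$, whose off-diagonal entries are nonzero, so it is a scalar. Apply (R3) to $\Omega^{-1}w=Bw/\nu$ and use (5) at $z=0$:
$$tB\tilde B/\nu=c+td-\nu-\sum_\alpha m_\alpha/\Lambda_\alpha=\psi(0)=ct^n .$$
Hence $B\tilde B=cd$. ∎

**The far limit.** Let $\Lambda_n$ and all ratios $\Lambda_j/\Lambda_{j+1}$ tend to infinity. Since $m_\alpha=O(\Lambda_\alpha)$, we get $B_{\alpha\beta}\to0$ for $\beta\ne\pm\alpha$, and
$$A_{jj}\to0,\quad B_{jj}\to0,\quad A_{-j,-j}\to1+ab,\quad B_{-j,-j}\to1+cd,\quad M_j\to\kappa. \tag{7}$$
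By (R1), $\operatorname{tr}B$ is constant on $\mathbb C^n$, and by (7) it equals $n(1+cd)$. So $B$ has eigenvalues $1$ and $cd$, each with multiplicity $n$. Likewise $A$ has eigenvalues $1$ and $ab$, each with multiplicity $n$.

Define
$$X=\tilde AB,\qquad K=\tilde AB+\tilde BA .$$
The matrix $K$ is Hermitian. By the CS decomposition for a pair of $n$-dimensional subspaces, $\mathbb C^{2n}$ is an orthogonal sum of $n$ planes invariant under $A$ and $B$. On each plane, $A$ has eigenvalues $1,ab$ and $B$ has eigenvalues $1,cd$.

On the $k$-th plane, $\tilde A$ and $\tilde B$ are the adjugates of $A$ and $B$. So $K$ acts there as a scalar $x_k$, equal to the trace of $X$ on the plane. The eigenvalues $z_{\pm k}$ of $X$ on this plane satisfy
$$z_k+z_{-k}=x_k,\qquad z_kz_{-k}=\kappa,\qquad ab+cd\le x_k\le1+\kappa. \tag{8}$$
The bounds are the usual ones for the trace of a product of two Hermitian matrices.

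**Lemma 2.** *Put $U_\alpha=\tilde A_{-\alpha,\alpha}B_{\alpha,-\alpha}$. Then*
$$U_{\pm j}=-M_j^{1/2}e^{\mp\mathrm i\theta_j},\qquad \sum_\alpha\tilde A_{\alpha\alpha}B_{\alpha\alpha}=V.$$
*Consequently $H=\operatorname{tr}X=\sum_kx_k$.*

*Proof.* The first formula follows from $A_{j,-j}^2\,m_jm_{-j}/(1-t)^2=M_j$.

For the second, "constant" will mean independent of $\zeta$. Multiplying (R3) on the right by $B$ and using (R4) gives $(\Omega B-\nu)(\Omega B-c)(\Omega B-td)=0$. So $\operatorname{tr}\Omega B$ is constant. So are $\operatorname{tr}B$ and $\sum_\alpha(\Lambda_\alpha-\varepsilon)^{-1}=-n\varepsilon$.

Divide the diagonal entries of (R3) by $\Lambda_\alpha-\varepsilon$, sum over $\alpha$, and use (5):
$$(1-t)\sum_\alpha\frac{B_{\alpha\alpha}}{\Lambda_\alpha-\varepsilon}=\psi(\varepsilon)+\text{const}.$$
Moreover,
$$\tilde A_{\alpha\alpha}=1+ab+\sum_\varepsilon\frac{\varepsilon(1-\varepsilon a)(1-\varepsilon b)}{2(\Lambda_\alpha-\varepsilon)},\qquad \frac{\psi(\varepsilon)}{1-t}=\frac{\varepsilon(1-\varepsilon c)(1-\varepsilon d)}s\prod_j\Big(1+\frac s{2-\varepsilon y_j}\Big).$$
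This proves the formula up to a constant. Both sides tend to zero in the far limit, so the constant is zero. ∎

## 4. Local duality

**Lemma 3 (normal form).** *Let $(\Omega,A,B,w,w')$ be any complex solution of (R1)–(R4), with nonzero parameters $a,b,c,d$. Suppose $\Omega=\operatorname{diag}(\Lambda_\alpha)$ has distinct entries and $\Lambda_{-\alpha}=\Lambda_\alpha^{-1}$. Suppose also that for all $\alpha,\beta$,*
$$\Lambda_\alpha\Lambda_\beta\ne t,\qquad \Lambda_\alpha\notin\{a,b,c,d,td,t/c\}.$$
*Then $w_\alpha w'_\alpha=m_\alpha$, and after a diagonal conjugation*
$$B=B_0(\Lambda),\qquad A=TA_0(\Lambda)T^{-1},\qquad T=\exp\sum_j\pi_jF_{-j} \tag{9}$$
*for some $\pi\in\mathbb C^n$. Here $A_0$ and $B_0$ are symmetric and locally holomorphic in $\Lambda$. Moreover,*
$$U_{\pm j}=M_j^{1/2}e^{\pm\pi_j},\qquad \operatorname{tr}\tilde AB=V+\sum_\alpha U_\alpha$$
*for suitable branches of the square roots, and each $\operatorname{tr}(\tilde AB)^r$ is an even entire function of $\pi$.*

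*Proof.* By (R3), $B$ has the form (4) with $w'_\beta$ in place of $\bar w_\beta$. If $w_\alpha=0$, then $D(\Lambda_\alpha)$ is an eigenvalue of $B$, so it equals $1$ or $cd$. This forces $\Lambda_\alpha\in\{c,td,1/d,t/c\}$, which is excluded.

Hence (R4) says that the numbers $w_\beta w'_\beta$ solve the linear system (6). Its matrix is an invertible Cauchy matrix. Since (6) is a rational identity in $\Lambda$ and the parameters, $w_\beta w'_\beta=m_\beta\ne0$. Conjugate so that $w_\beta=w'_\beta=m_\beta^{1/2}$. This defines $B_0$.

By (R2), the diagonal of $A$ is given by (3), and its only other nonzero entries are the $A_{\alpha,-\alpha}$. Relation (R1) fixes the product $A_{j,-j}A_{-j,j}\ne0$ to be as in (3). This gives (9), with $A_0$ defined by (3).

The identities $U_jU_{-j}=M_j$ and $\sum\tilde A_{\alpha\alpha}B_{\alpha\alpha}=V$ are rational, so they carry over from Lemma 2. Transposition replaces $T$ by $T^{-1}$, which proves evenness. ∎

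For the rest of this section assume $\kappa>0$, and return to the matrices of Section 3. Define
$$\Omega_*=X/\gamma,\quad A_*=A,\quad B_*=\Omega A/b,\quad w_*=Xw,\quad w_*'=\frac a\kappa w^\dagger\Omega^{-1}=\frac a{\kappa\nu}w^\dagger B,$$
$$(a_*,b_*,c_*,d_*)=(\kappa,ab,ac,ad)/\gamma .$$

**Lemma 4.** *The starred data satisfy (R1)–(R4) with the same $t$, and $X_*:=\tilde A_*B_*=aA^{-1}\Omega A$.*

*Proof.* We have $a_*b_*=ab$ and $c_*d_*=a/b$. Relation (R2) says that $(\Omega A-a)(\Omega A-b)=0$, which gives the starred (R1). Next,
$$\Omega_*A+\tilde A\Omega_*^{-1}=\tilde A(B+\tilde B)A/\gamma=a_*+b_*,$$
which is the starred (R2). Finally, (R3) is equivalent to
$$\Omega B+tcd(\Omega B)^{-1}=c+td-ww'\Omega^{-1}.$$
Since $AX=abB$, we have $\Omega_*B_*=(a/\gamma)X(\Omega B)X^{-1}$. This gives the starred (R3) and (R4). The formula for $X_*$ follows from $\tilde A=abA^{-1}$. ∎

Let $G\subset(\mathbb C^\times)^n$ be the set where the numbers $z_\alpha/\gamma$ satisfy the hypotheses of Lemma 3 for the starred parameters, and where
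$$\det\big(\partial\operatorname{tr}X^r/\partial\theta_j\big)_{r,j=1}^n\ne0 .$$
These conditions say that finitely many analytic functions do not vanish. In the far limit, $\operatorname{tr}X^r$ is a trigonometric polynomial in $\theta$ with convergent coefficients, and $x_j\to-2\gamma\cos\theta_j$. So all the conditions hold far out for generic $\theta$. Therefore $G$ is open and dense in $\mathbb C^n$.

On $G$, let $E_\alpha$ be the spectral projections of $X$. Apply Lemma 3 to the starred data in an eigenbasis of $X$. From now on $\pi_k$ denotes the resulting variables, and $\hat U_\alpha=U_{*\alpha}/a$. Substituting the starred parameters gives $M_{*k}=a^2\hat M_k$ and $V_*=a\hat V$. For the latter, note that for $\eta=\varepsilon\gamma$,
$$\frac1a\prod_{\chi}(1-\varepsilon\chi_*)=\frac{(1-\eta)(\eta-ac)(\eta-bc)(\eta-cd)}{c\,\eta^3}.$$
Thus
$$\hat U_{\pm k}=\hat M_k^{1/2}e^{\pm\pi_k},\qquad \operatorname{tr}\Omega=\hat V+\sum_\alpha\hat U_\alpha. \tag{10}$$

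**Proposition 5.** *On $G$ we have $\omega=\mathrm i\sum_k\mathrm d\pi_k\wedge\mathrm d\log z_k$.*

*Proof.* Work in a complex neighbourhood of a point of $G$. Put $\ell_j=\log\Lambda_j$ and $\sigma_k=\log z_k$. By the definition of $G$, the functions $(\ell,\sigma)$ are local coordinates. By Lemmas 3 and 4, $\ell$ is a function of $(\sigma,\pi)$. So $(\sigma,\pi)$ are local coordinates too.

The original matrices have the form (9) with $T=\exp(-\mathrm i\sum_j\theta_jF_{-j})$. First-order perturbation of a simple eigenvalue gives
$$\Big(\frac{\partial\sigma_k}{\partial\theta_j}\Big)_{\ell}=-\mathrm i\operatorname{tr}\big(E_k[F_{-j},\tilde A]\tilde A^{-1}\big)=-\mathrm iJ_{jk},\qquad J_{jk}:=\operatorname{tr}F_{-j}(E_k-AE_kA^{-1}).$$
Apply the same formula to $X_*$, whose spectral projections are the $A^{-1}F_\alpha A$. Since $E_k+E_{-k}$ commutes with $A$,
$$-\Big(\frac{\partial\ell_j}{\partial\pi_k}\Big)_\sigma=\operatorname{tr}F_{-j}(AE_{-k}A^{-1}-E_{-k})=J_{jk}.$$

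In the coordinates $(\ell,\sigma)$, the forms $\omega$ and $\mathrm i\sum\mathrm d\pi_k\wedge\mathrm d\sigma_k$ therefore have the same mixed part, namely $\mathrm i\sum(J^{-1})_{kj}\,\mathrm d\sigma_k\wedge\mathrm d\ell_j$. Their difference is
$$\sum_{j,k}\Big(\frac{\partial\theta_k}{\partial\ell_j}\Big)_\sigma\mathrm d\ell_j\wedge\mathrm d\ell_k-\mathrm i\sum_{j,k}\Big(\frac{\partial\pi_k}{\partial\sigma_j}\Big)_\ell\mathrm d\sigma_j\wedge\mathrm d\sigma_k .$$
This form is closed. Hence the antisymmetric part of $(\partial\theta/\partial\ell)_\sigma$ depends only on $\ell$, and the antisymmetric part of $(\partial\pi/\partial\sigma)_\ell$ depends only on $\sigma$.

We finish with time reversal, an idea also used in [FM1]. Let $h=(\operatorname{tr}X^r)_{r=1}^n$, which is entire and even in $\theta$. Then
$$(\partial\theta/\partial\ell)_\sigma=-(\partial h/\partial\theta)^{-1}\,\partial h/\partial\ell$$
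extends to an odd meromorphic function of $\theta\in\mathbb C^n$. Its antisymmetric part is also independent of $\theta$, so it is zero. The same argument with $h=(\operatorname{tr}X_*^r)_{r=1}^n$ applies to $(\partial\pi/\partial\sigma)_\ell$. ∎

## 5. Positivity and the map $\Psi$

On $S_{\mathbf n}$, call $k$ *bound* if $|x_k|>2\gamma$. Then $z_{\pm k}$ are real, and we label them so that $|z_k|>\gamma$. Otherwise call $k$ *scattering*, and write $z_{\pm k}=\gamma e^{\pm\mathrm iq_k}$ with $0<q_k<\pi$.

First let $\kappa>0$ and $\zeta\in G$. Since $BX$ is Hermitian, $E_\alpha^\dagger=BE_{\bar\alpha}B^{-1}$, where $\bar\alpha$ is defined by $z_{\bar\alpha}=\overline{z_\alpha}$. Using $B^{-1}=X^{-1}\tilde A$, and taking components in an eigenbasis of $X$, we obtain
$$(E_{\bar\beta}w)^\dagger E_\alpha w=w^\dagger BE_\beta B^{-1}E_\alpha w=\frac{\kappa\nu}{a}\,\frac{w'_{*\beta}\tilde A_{\beta\alpha}w_{*\alpha}}{z_\alpha z_\beta}. \tag{11}$$
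For $\beta=-\alpha$ the right side equals $|\nu|(1-t)\hat U_\alpha$, because $\nu<0$. Hence
$$\hat U_{-k}=\overline{\hat U_k}\quad(k\text{ bound}),\qquad \hat U_{\pm k}=\frac{\|E_{\pm k}w\|^2}{|\nu|(1-t)}\quad(k\text{ scattering}). \tag{12}$$
Now take $\alpha=\beta=k$ with $k$ bound, and insert the starred versions of (2) and (3) in (11). The result is
$$\|E_kw\|^2=\nu^2(1-t)\frac{L(z_k)(ac-z_k)(z_k-bc)}{(z_k^2-\kappa)^2}\prod_{\beta\ne\pm k}\frac{z_k-tz_\beta}{z_k-z_\beta}, \tag{13}$$
where $L(z)=(1+ab)z-ab-\kappa$.

**Lemma 6.** *Assume (1) and let $\zeta\in S_{\mathbf n}$.*

1. *List the bound positions of one sign as $z_1,\dots,z_N$, by decreasing modulus. Let $\rho$ be the corresponding $\rho_\pm$. Then $|z_1|\le|\rho|$ and $|z_k|\le t|z_{k-1}|$ for $k\ge2$.*
2. *The scattering positions are distinct, and the functions $\hat U_{\pm k}$ in (12) are positive for scattering $k$.*

*Proof.* (1) By continuity in $\zeta$ and the parameters, we may assume $\kappa>0$ and $\zeta\in G$. Then $ab<cd<0$ and $\kappa<1$, so (8) gives $z_k\in[ab,1]$. The affine function $L$ is positive on this interval, since $L(1)=1-\kappa>0$ and $L(ab)=ab(ab-cd)>0$.

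Consider the product in (13). A scattering pair contributes a squared modulus. A real $z_\beta$ of the opposite sign, or of smaller modulus, contributes a positive factor. No factor vanishes on $G$. Therefore
$$(ac-z_k)(z_k-bc)\prod_{j<k}\big(t|z_j|-|z_k|\big)>0 .$$
For $k=1$ this gives $|z_1|<|\rho|$. For $k>1$, induction shows that every factor other than $t|z_{k-1}|-|z_k|$ is positive. So that factor is positive too.

(2) Here $\kappa>0$. Approach $\zeta$ through points of $G$. At such points
$$E_{\pm k}=\frac{X-z_{\mp k}}{z_{\pm k}-z_{\mp k}}\,\Pi_k, \tag{14}$$
where $\Pi_k$ is the orthogonal spectral projection of $K$ for $x_k$. So the $E_{\pm k}$ stay bounded. By (12), $\hat M_k=\hat U_k\hat U_{-k}$ stays bounded.

The roots of $R$ lie outside $(-2\gamma,2\gamma)$. Also $z_k$ is nonreal, while each $z_\beta$ is real or has modulus $\gamma$. Hence no numerator factor of $\hat M_k$ tends to zero. Boundedness then rules out a collision $z_k=z_l$. It follows that $\hat M_k\neq0$ at $\zeta$, and (12) gives positivity. ∎

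**Scattering coordinates.** Order the $q_k$ increasingly and put $p_k=\frac12\log(\hat U_k/\hat U_{-k})$. By Lemma 6, these functions are analytic on $S_{\mathbf n}$.

**Bound coordinates.** For a group $z_1,\dots,z_N$ as in Lemma 6, put
$$\delta_1=\log(\rho/z_1)\ge0,\qquad \delta_k=\log(tz_{k-1}/z_k)\ge0\quad(k\ge2).$$
We need coordinates that stay analytic when some $\delta_k$ vanishes, and also when $\kappa=0$.

By Lemma 6, a bound $x_k$ differs from every other $x_l$. So (14) defines rank-one projections that are jointly analytic in $\zeta$ and the parameters, even at $\kappa=0$. Using matrix elements with respect to these projections, define
$$\Delta_k=\det\big(-(\Omega A)_{j,-l}\,B_{-l,l}/z_l\big)_{k\le j,l\le N}.$$
This does not depend on the normalization of the eigenvectors, and it is jointly analytic.

Suppose $\kappa>0$ and $\zeta\in G$. Since $AX=abB$, the $(j,l)$ entry equals $(B_*)_{j,-l}\tilde A_{-l,l}/a$. Thus the diagonal entries are the $\hat U_j$. By the starred version of (4), the matrix is $\big((z_j-tz_l)^{-1}\big)$ up to row and column factors. Cauchy's determinant formula gives
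$$\Delta_k=\prod_{j=k}^N\hat U_j\ \Big/\prod_{k\le j<l\le N}W(z_j,z_l). \tag{15}$$
By (10) and (12),
$$|\Delta_k|^2=\prod_{j=k}^N\bigg[\frac{R(x_j)}{(x_j^2-4\kappa)^2}\prod_{\beta\notin\{k,\dots,N\}\cup\{-j\}}W(z_j,z_\beta)\bigg]. \tag{16}$$
By continuity, (16) holds on all of $S_{\mathbf n}$ and for all parameters (1).

We claim that the right side of (16) equals $\delta_kh_k$, with $h_k$ positive and jointly analytic.

* The roots of $R$ satisfy $ab+cd\le ad+bc\le ac+bd\le1+\kappa$. If a positive bound particle exists, then $bd<ac<1$, so $ac+bd$ is a simple root. If a negative one exists, then $b<d$, so $ad+bc$ is a simple root. By Lemma 6, $R(x_1)$ is $\delta_1$ times a positive function, and $R(x_j)>0$ for $j>1$.
* For $k\ge2$, the factor $W(z_k,z_{k-1})$ is $\delta_k$ times a positive function.
* Every other real $z_\beta$ occurring in (16) has either $z_\beta/z_j<t$ or $z_\beta/z_j>1/t$. For $\beta=-l$ with $l$ in the same group, this follows from $z_jz_l>\kappa/t$. So these factors are positive.
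* Each scattering pair contributes a nonzero squared modulus.

This proves the claim. Define $\xi_k=\Delta_k/\sqrt{h_k}$. Then $|\xi_k|^2=\delta_k$, so the $z_k$ are expressed through $\xi$ as in Section 2. The inequality $|z_N|>\gamma$ says that $\xi\in P^\pm$. On $G$, formula (15) gives $\varphi_k=\arg\hat U_k$.

We have constructed a map
$$\Psi=(\xi^+,\xi^-,q,p):S_{\mathbf n}\to P_{\mathbf n},$$
jointly analytic in the point and the parameters. In particular, $S_{\mathbf n}$ is empty whenever $P_{\mathbf n}$ is.

On $G$ we have $\mathrm d\pi_k=\mathrm i\,\mathrm d\varphi_k$ for bound $k$, and $\mathrm d\pi_k=\mathrm dp_k$ for scattering $k$. Proposition 5 gives
$$\omega=\sum_{\rm bound}\mathrm d\varphi_k\wedge\mathrm d(\delta_1+\dots+\delta_k)+\sum_{\rm scattering}\mathrm dq_k\wedge\mathrm dp_k .$$
Together with (10), this yields
$$\Psi^*\hat\omega=\omega,\qquad \hat H\circ\Psi=\operatorname{tr}\Omega . \tag{17}$$
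By continuity, (17) holds on all of $S_{\mathbf n}$ and for all parameters (1). Hence $\Psi$ is a local diffeomorphism.

## 6. Bijectivity and the end of the proof

Fix a type $\mathbf n$. Let $\mathcal T$ be the set of parameters (1) for which $P_{\mathbf n}\ne\emptyset$. Regard $\Psi$ as a map between the total spaces of the families $S_{\mathbf n}$ and $P_{\mathbf n}$ over $\mathcal T$. Both total spaces are open in $\mathcal T\times\mathbb R^{2n}$.

**Step 1: the number of preimages is locally constant.** The total map is a local homeomorphism, by the inverse function theorem with parameters.

It is also proper. Suppose the images of a sequence converge. Then $\operatorname{tr}\Omega=\hat H\circ\Psi$ is bounded along the sequence. Since $\operatorname{tr}\Omega\ge e^{\|\zeta\|^2}$, a subsequence converges in $\mathcal T\times\mathbb C^n$. Its limit has the same $x_k$ as the limit of the images, so it lies in $S_{\mathbf n}$.

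The number of preimages of a point is therefore finite and locally constant. As $P_{\mathbf n}$ is connected, this number is a locally constant function $\deg$ on $\mathcal T$. At this stage it could be zero.

**Step 2: $\deg\le1$ when $\kappa>0$.** Suppose $S_{\mathbf n}\neq\emptyset$. Take $\zeta\in G\cap S_{\mathbf n}$, and let $\Psi(\zeta')=\Psi(\zeta)$. The two points have the same $z_\alpha$, so Lemma 3 applies to the starred data at both. They also have the same $\hat U_\alpha$. Hence their triples $(\Omega_*,A_*,B_*)$ are conjugate, and so are their triples $(\Omega,A,B)$.

The two points therefore have the same $\Lambda_j$ and the same $U_j=\operatorname{tr}(F_jBF_{-j}\tilde A)$. By Lemma 2 they have the same $\theta_j$. So $\zeta'=\zeta$.

**Step 3: every point of $\mathcal T$ can be joined to one where $\kappa>0$ and $\deg\ge1$.** If $\kappa=0$, first perturb the parameters so that $b\le d<0$. Then keep $a,b,c$ fixed, move $d$ towards $0$, and move $t$ towards $1$. This path stays in $\mathcal T$.

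Let $H^{(1)}(\Lambda,\theta)$ be the Hamiltonian for $n=1$. It does not depend on $t$. At $d=0$, as $y\to\infty$, we have $V=O(1/y)$ and $M_1\sim ac|b|/y$. So $H^{(1)}$ takes both signs. For small $|d|>0$ it therefore takes values above $2\gamma$, below $-2\gamma$, and in between, each on a nonempty open set.

Fix such a $d$. Choose $n_+$, $n_-$ and $n_0$ points $(\Lambda_j,\theta_j)$ in these three sets respectively, with distinct $\Lambda_j>1/c$. Number them by decreasing $\Lambda_j$. For $t$ near $1$ they define a point of $\mathbb C^n$.

As $t\to1$ we have $m_\alpha=O(1-t)$. So $B_{\alpha\beta}\to0$ for $\beta\ne\pm\alpha$, and the $2\times2$ blocks of $B$ tend to the one-particle matrices. Hence the $x_j$ tend to the numbers $H^{(1)}(\Lambda_j,\theta_j)$. Thus $S_{\mathbf n}\ne\emptyset$ for $t$ near $1$.

The three steps give $\deg=1$ on all of $\mathcal T$. With (17), this proves **(B)**.

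**Proof of (C).** The space $P_{(0,0,n)}$ is nonempty if $\kappa>0$, and $P_{(n,0,0)}$ is nonempty if $\kappa=0$. By (B), $\mathcal Z$ is a proper analytic subset. In particular, the union of the sectors is dense.

Let $b=d=0$. Only the type $(n,0,0)$ occurs. Here $A$ and $B$ are orthogonal projections, $K=(A-B)^2$, and $Bw=0$. If some $x_k$ were zero, its plane would contain a unit vector $e$ with $Ae=Be=e$. Multiply (R2) and (R3) by $e^\dagger$ on the left and by $\Omega^{-1}e$ on the right. This gives $e^\dagger\Omega e=a$ and $e^\dagger\Omega e=c$, contradicting $c<a$. So $\mathcal Z=\emptyset$.

Let $\max(ac,|bc|)<\gamma$. Only the type $(0,0,n)$ occurs. The numbers
$$(\tau_1,\tau_2,\tau_3,\tau_4)=(\kappa,ac,bc,cd)/\gamma$$
lie in $(-1,1)$, and
$$c\hat V=\frac1{2s}\sum_\varepsilon\prod_{r=1}^4(1-\varepsilon\tau_r)\Big[\prod_k\Big(1+\frac s{2-2\varepsilon\cos q_k}\Big)-1\Big]. \tag{18}$$
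Along a sequence in the sector converging to a point of $\mathcal Z$, some $q_k$ would tend to $0$ or $\pi$. Then $\operatorname{tr}\Omega\ge\hat V\to\infty$, which is impossible. So $\mathcal Z=\emptyset$.

**Proof of (A).** The matrix $K$ and the formula $H=\sum_k x_k$ were obtained in Section 3. On each sector the functions $\operatorname{tr}K^r$ depend only on the dual positions. They therefore commute there, and everywhere by density.

The matrices $A$ and $B$ are bounded on $\mathbb C^n$. In the form (9), $\partial/\partial\theta_1$ acts on $A$ as the commutator with $-\mathrm iF_{-1}$. So $\partial\operatorname{tr}K^r/\partial\theta_1$ is bounded. Hence $\log\Lambda_1=\|\zeta\|^2+\text{const}$ has bounded time derivative along the flow of $\operatorname{tr}K^r$, and this flow is complete. ∎

## 7. Two consequences

**Corollary 7 (the trigonometric van Diejen system).** *Let $0<t<1$, and let $\tau_1,\dots,\tau_4\in(-1,1)$, with two of them positive and two negative. Put $c=(\tau_1\tau_2\tau_3\tau_4)^{1/2}$. On $T^*\{0<q_1<\dots<q_n<\pi\}$ consider*
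$$\mathcal H=\sum_k\frac{\cosh p_k}{2\sin^2q_k}\prod_{r=1}^4|1-\tau_re^{\mathrm iq_k}|\prod_{j\ne k,\ \pm}\Big(1+\frac s{4\sin^2\frac{q_k\pm q_j}2}\Big)^{1/2}+c\hat V,$$
*with $c\hat V$ given by (18). There is an analytic symplectomorphism of this whole phase space onto $(\mathbb C^n,\omega)$ under which*
$$\mathcal H=\sum_j\big(t^{j-n}e^{I_j}+c^2t^{n-j}e^{-I_j}\big),\qquad I_j=|\zeta_j|^2+\dots+|\zeta_n|^2 .$$
*In particular, $\mathcal H$ has exactly one critical point, which is its global minimum.*

*Proof.* Number the parameters so that $0<\tau_1\le\tau_2$ and $\tau_3\le\tau_4<0$. Put $(a,b,d)=(\tau_1/c)(\tau_2,\tau_3,\tau_4)$. Then
$$\gamma=\tau_1,\qquad ac=\tau_1\tau_2,\qquad bc=\tau_1\tau_3,\qquad c/a=\tau_3\tau_4,\qquad bd=\tau_1/\tau_2 .$$
So (1) holds, $\max(ac,|bc|)<\gamma$, and $\mathcal H=c\hat H$. Apply (B) and (C). The last claim holds because $\partial\mathcal H/\partial|\zeta_j|^2>0$ for all $j$. ∎

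**Corollary 8 (bound states).** *An orbit of $H$ in $S_{\mathbf n}$ is bounded if and only if $n_0=0$. If $d=0>b$, there are exactly $n+1$ nonempty sectors, each symplectomorphic to $\mathbb C^n$.*

*Proof.* In the dual coordinates, the flow of $H$ fixes every $|\xi_k^\pm|$ and every $q_k$. Each $p_k$ moves linearly, with speed $2\gamma\sin q_k\ne0$. So $\operatorname{tr}\Omega=\hat H\circ\Psi$ is bounded along the orbit exactly when $n_0=0$.

If $d=0>b$, then $\gamma=0$ and $\rho_\pm\ne0$. Hence $P_{(n_+,n_-,0)}=\mathbb C^n$ for each of the $n+1$ choices of $n_+$, and all other $P_{\mathbf n}$ are empty. ∎
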